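\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{\bf Cone spherical metrics from Strebel differentials via heights and chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small {\bf Abstract:} A {\it Strebel differential} cuts a compact Riemann surface along a horizontal graph into discs, each containing one double pole. Song, Cheng, Li and Xu showed that every such differential defines a cone spherical metric, and that its residues can be prescribed, with one family of exceptions, while all its zeroes are kept simple. We give short proofs of both theorems. The first uses a height function on the surface itself, and the second repeats a single operation, drawing a chord in a disc.}

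\section{Introduction}
The Gauss--Bonnet formula decides whether a compact Riemann surface carries a flat or hyperbolic conformal metric with given conical singularities \cite{MO88,Tr91}. It does not decide the same question in curvature one, and so explicit families of cone spherical metrics are of interest. Chen--Wang--Wu--Xu \cite{CWWX} obtained such families from Abelian differentials. Song--Cheng--Li--Xu \cite{SCLX} passed to quadratic differentials. Their main theorem \cite[Theorem 1.2]{SCLX} attaches a cone spherical metric to each Strebel differential, and its companion \cite[Theorem 1.8]{SCLX} supplies Strebel differentials with simple zeroes and given residues. We know of the following approaches to these two results.\\

\noindent $\bullet$ The original proof of the first theorem constructs the spectral double cover, shows that the lifted differential is again a Strebel differential, and deduces that its periods are real. The metric then comes from a general criterion for developing maps \cite[Theorem 3.4]{CWWX}. The simplest later approach known to us is that of Gendron--Tahar \cite[Sections 2.3--2.5]{GT1}, following Eremenko \cite{Er}. They start from a decomposition of the flat surface into half-infinite cylinders and glue a new surface from hemispherical sectors. To recover the full theorem from this picture, one still has to identify the conformal structure and the developing map of the new surface.\\

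\noindent $\bullet$ The original proof of the second theorem builds graphs from nested circles in two cases, splits their vertices in three cases, attaches handles, and treats one, two and three poles separately. The theorem also follows from the much more general classification of residues by Gendron--Tahar \cite{GT2}, combined with a contraction flow \cite[Section 3]{GT1}. Alternatively, one can deduce it by a dimension count from the cell decomposition of the moduli space of pointed curves, which is reviewed in \cite[Section 2]{CMS}.\\

\noindent Our proofs can be summarized as follows.\\

\noindent {\it The imaginary part of $\int\sqrt q$, started on the critical graph, returns to zero whenever the path returns to the graph. Its absolute value is therefore a single-valued function $h$ {\rm (Lemma \ref{lem:height})}, and the desired metric is
\[ |q|/\cosh^2 h \]
{\rm (Theorem \ref{thm:metric})}. A chord splits one face of a trivalent graph into two faces of prescribed perimeters {\rm (Lemma \ref{lem:chord})}, and this gives the second theorem by induction on the number of poles {\rm (Theorem \ref{thm:simple})}.}\\

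\noindent The first proof needs no covering surface, cylinder decomposition, regluing or criterion for developing maps. It produces the same metric as the hemispherical construction and is close to it in spirit; its advantage is that the conformal structure and the developing map are present from the start. The larger saving is in the second proof, where all genera share one induction step and every graph that occurs is already trivalent.

The ingredients have precedents. The function $h$ is the distance to the critical graph, which Baryshnikov--Shapiro \cite[Section 3]{BS} use as a level function. The factor $\cosh^{-2}$ is that of the Mercator projection, which Lu--Xu \cite[Section 3.1]{LX} apply to dihedral spherical surfaces. Drawing a chord, with the same accounting of lengths as ours, is the first of six cases in the recursion of Chapman--Mulase--Safnuk \cite[Section 3]{CMS} for counting integral ribbon graphs; see also \cite{BCSW}. Our point is that this case alone suffices for the induction.

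\subsection{Strebel differentials}
Let $q$ be a meromorphic quadratic differential on a compact connected Riemann surface $X$ of genus $g$, and let $X^*$ be the complement of its zeroes and poles. A curve in $X^*$ is {\it horizontal} if $\sqrt q$ is real along it, and a maximal horizontal curve is a {\it trajectory}. As in \cite{SCLX}, we call $q$ a {\it Strebel differential} if the following conditions hold.
\begin{itemize}
\item Its poles $P_1,\dots,P_n$, $n\ge1$, are double, with leading terms $-a_j^2z^{-2}dz^2$, where $a_j>0$. We call $(a_1,\dots,a_n)$ the {\it residue vector}.
\item Each trajectory is closed or has both ends at zeroes. The zeroes and the non-closed trajectories form a finite connected graph $\Gamma$, the {\it critical graph}.
\item The components of $X\setminus\Gamma$ are open discs $D_1,\dots,D_n$ with $P_j\in D_j$.
\end{itemize}
If $Q_1,\dots,Q_\ell$ are the zeroes of $q$, of orders $m_1,\dots,m_\ell$, then $\sum m_k=4g-4+2n$. We put
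\[ D_q=\sum_{j=1}^n(a_j-1)P_j+\sum_{k=1}^{\ell}\frac{m_k}{2}\,Q_k . \]
We shall use the classical local normal forms \cite[\S 6]{St}: in suitable centered coordinates,
\begin{equation}\label{eq:normal}
q=z^{m_k}\,dz^2\ \text{ near } Q_k,\qquad q=-a_j^2\,z^{-2}\,dz^2\ \text{ near } P_j .
\end{equation}

\subsection{Cone spherical metrics}
Let $D=\sum(\theta_P-1)P$ be a real divisor on $X$ with all $\theta_P>0$. A {\it cone spherical metric representing $D$} is a smooth conformal metric of curvature one on $X\setminus{\rm supp}\,D$ which near each $P$ equals $|z|^{2\theta_P-2}|dz|^2$ times a positive continuous function, in a coordinate $z$ centered at $P$. Its {\it cone angle} at $P$ is $2\pi\theta_P$.

A {\it projective function} is a multi-valued, locally univalent meromorphic function whose branches differ by M\"obius transformations. A projective function $F$ on $X\setminus{\rm supp}\,D$ is {\it compatible with $D$} if, in some coordinate $z$ centered at each $P$, the Schwarzian derivative
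\[ \{F,z\}=\Big(\frac{F''}{F'}\Big)'-\frac12\Big(\frac{F''}{F'}\Big)^2 \]
has principal part $(1-\theta_P^2)/(2z^2)$. It is a {\it developing map} of a metric $ds^2$ if every branch satisfies $ds^2=4|dF|^2/(1+|F|^2)^2$. Finally, ${\rm U}(1)\rtimes\mathbb Z_2\subset{\rm PSU}(2)$ denotes the group of maps $\zeta\mapsto e^{ic}\zeta^{\pm1}$ with $c\in\mathbb R$.

\begin{thm}[{\cite[Theorem 1.2]{SCLX}}]\label{thm:metric}
For a Strebel differential $q$ on $X$, fix a point $B$ inside an edge of its critical graph and set
\[ F(x)=\exp\Big(\int_B^x\sqrt{-q}\Big). \]
Then $F$ is a projective function on $X\setminus{\rm supp}\,D_q$, its monodromy lies in ${\rm U}(1)\rtimes\mathbb Z_2$, and it is compatible with $D_q$. It develops a cone spherical metric which represents $D_q$.
\end{thm}

\begin{rem}
The constant of integration is left implicit in \cite{SCLX}. Changing it replaces $F$ by $\lambda F$ with $\lambda\in\mathbb C^*$. If $q$ is the square of an Abelian differential, this does not affect the monodromy. Otherwise the monodromy of $\lambda F$ contains a map $\zeta\mapsto\lambda^2e^{ic}/\zeta$, which is unitary only for $|\lambda|=1$. Thus our choice of $B$ loses nothing.
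\end{rem}

\begin{cor}[{\cite[Corollary 1.4]{SCLX}}]\label{cor:points}
Let $P_1,\dots,P_n\in X$ be distinct, with $n\ge1$ and $2-2g-n<0$, and let $a_1,\dots,a_n>0$. Then $X$ carries a cone spherical metric with angle $2\pi a_j$ at each $P_j$, whose remaining cone angles are $(m_k+2)\pi$ for some positive integers $m_k$ with sum $4g-4+2n$.
\end{cor}

The second theorem controls the integers $m_k$ when the pointed surface is allowed to vary. Call a vector in $\mathbb R_{>0}^n$, $n\geq 1$, {\it admissible in genus $g$} if $2-2g-n<0$ and, in case $(g,n)=(0,3)$, no entry is the sum of the other two.

\begin{thm}[{\cite[Theorem 1.8]{SCLX}}]\label{thm:simple}
Every vector admissible in genus $g$ is the residue vector of a Strebel differential with only simple zeroes on some compact connected Riemann surface of genus $g$.
\end{thm}

\begin{cor}[{\cite[Corollary 1.9]{SCLX}}]\label{cor:angles}
If $(a_1,\dots,a_n)$ is admissible in genus $g$, then some compact connected Riemann surface of genus $g$ carries a cone spherical metric whose angles are $2\pi a_1,\dots,2\pi a_n$ and $4g-4+2n$ copies of $3\pi$.
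\end{cor}

Section \ref{sec:graphs} recalls how differentials arise from graphs and lists the graphs that start our induction. Section \ref{sec:metric} proves Theorem \ref{thm:metric} from the definitions and \eqref{eq:normal}. Section \ref{sec:simple} proves Theorem \ref{thm:simple}.

\section{Metric ribbon graphs and their differentials}\label{sec:graphs}
Strebel's existence theorem is needed only for Corollary \ref{cor:points}.

\begin{thm}[{\cite[Theorem 23.5]{St}}]\label{thm:Strebel}
Under the hypotheses of Corollary \ref{cor:points}, there is a unique Strebel differential on $X$ with poles $P_1,\dots,P_n$ and residue vector $(a_1,\dots,a_n)$.
\end{thm}

A {\it metric ribbon graph of genus $g$} is a finite connected graph with positive edge lengths, embedded in a closed oriented surface of genus $g$ so that the complementary regions, called {\it faces}, are open discs. Loops and multiple edges are allowed. The graph is {\it trivalent} if three half edges meet at every vertex. Cutting the surface along the graph turns each face into a closed disc, and the length of its boundary circle is the {\it perimeter} of the face. Each edge has two sides, which may belong to the same face. The oriented boundary circles run along these two sides in opposite directions.

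The following construction is standard \cite[Theorem 5.1]{MP}.

\begin{lem}\label{lem:glue}
A trivalent metric ribbon graph of genus $g$ with perimeters $2\pi a_1,\dots,2\pi a_n$ is the critical graph of a Strebel differential in genus $g$ with only simple zeroes and residue vector $(a_1,\dots,a_n)$.
\end{lem}

\begin{proof}
Identify the $j$-th closed disc with the cylinder $\{{\rm Im}\,w\ge0\}/2\pi a_j\mathbb Z$ together with a point at infinity, preserving orientation and boundary arc length. The two sides of an edge are matched by a map $w\mapsto c-w$ with $c$ real, so the complex structure and $q=dw^2$ extend across the edges. At a vertex three half discs meet. Branches of $z=(w-w_0)^{2/3}$, where $w_0$ is the center of the half disc, fit them into one chart, in which $q=\frac94z\,dz^2$. At infinity the chart $z=e^{iw/a_j}$ gives $q=-a_j^2z^{-2}dz^2$. The trajectories are the edges and the circles ${\rm Im}\,w={\rm const}>0$.
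\end{proof}

\begin{ex}\label{ex:base}
We need the following well-known trivalent graphs.

(a) {\it Genus zero, with perimeters $b_1\le b_2\le b_3$ and $b_3\ne b_1+b_2$.} If $b_3<b_1+b_2$, join two points by three edges of lengths $\frac12(b_1+b_2+b_3)-b_j$, $j=1,2,3$. If $b_3>b_1+b_2$, join two disjoint loops of lengths $b_1$ and $b_2$ by an edge of length $\frac12(b_3-b_1-b_2)$.

(b) {\it Genus $g\ge1$, with one face of perimeter $b$.} Glue the surface from the standard $4g$-gon, all of whose corners become one point, and cut the polygon into triangles by diagonals. The dual graph is trivalent and has one face. Give each of its $6g-3$ edges the length $b/(12g-6)$.
\end{ex}

\section{Proof of Theorem \ref{thm:metric}}\label{sec:metric}
Write $w(x)=\int_B^x\sqrt q$, a multi-valued holomorphic function on $X^*$, so that $F=e^{iw}$. The only global step is the following.

\begin{lem}\label{lem:height}
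There is a continuous function $h\ge0$ on $X\setminus\{P_1,\dots,P_n\}$, vanishing on $\Gamma$, such that every branch of $w$ satisfies
\[ |{\rm Im}\,w|=h. \]
In a coordinate $z$ centered at $P_j$, the function $h+a_j\log|z|$ extends smoothly to $P_j$.
\end{lem}

\begin{proof}
On the disc $D_j$ the differential $q$ has one double pole and no zero. Hence it has a single-valued square root $\omega_j$, with residue $-ia_j$ at $P_j$. The period $2\pi a_j$ is real, so $u_j={\rm Im}\int\omega_j$ is single-valued on $D_j\setminus\{P_j\}$, and $u_j+a_j\log|z|$ is smooth at $P_j$. In particular, $u_j>0$ near $P_j$. Cut $X$ along $\Gamma$. Then $u_j$ extends continuously to the boundary circle of $D_j$, including its corners by \eqref{eq:normal}. It is constant on this circle, which consists of finitely many horizontal arcs. Normalize the constant to be zero, and put $h=|u_j|$ on $D_j\setminus\{P_j\}$ and $h=0$ on $\Gamma$.

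A branch of $w$ is obtained by continuation along a path in $X^*$ starting at $B$. After a homotopy with fixed ends, the path meets $\Gamma$ only finitely many times. These times divide it into arcs, each with its interior in some $D_j$. Along such an arc $dw=\pm\omega_j$, so ${\rm Im}\,w\mp u_j$ is constant. If ${\rm Im}\,w=0$ at the start of the arc, this constant is zero. Then $|{\rm Im}\,w|=h$ along the arc, and ${\rm Im}\,w=0$ again at the start of the next one. Since $w(B)=0$, the identity holds along the whole path.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:metric}.}
The branches of $F$ are locally univalent on $X^*$, since $dF=iF\,dw\ne0$. As $dw^2=q$, continuation around a loop at $B$ replaces $w$ by $\pm w+c$. Here $c$ is the value of the new branch at $B\in\Gamma$, so it is real by Lemma \ref{lem:height}. Thus $F$ is replaced by $e^{ic}F^{\pm1}$, and the monodromy lies in ${\rm U}(1)\rtimes\mathbb Z_2$. If $a_j=1$, then \eqref{eq:normal} gives $F={\rm const}\cdot z^{\pm1}$ near $P_j$. Hence $F$ extends to a projective function on all of $X\setminus{\rm supp}\,D_q$, with the same monodromy group.

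Both normal forms in \eqref{eq:normal} read $(w')^2=Cz^m$, whence $w''/w'=m/(2z)$. Since $\{e^{iw},w\}=\frac12$, the chain rule for the Schwarzian derivative gives
\[ \{F,z\}=\frac{(w')^2}{2}+\{w,z\}=\frac{Cz^m}{2}+\frac{1-(1+m/2)^2}{2z^2}. \]
At $Q_k$ the first term is holomorphic and $\theta_{Q_k}=1+m/2$. At $P_j$ we have $m=-2$ and $C=-a_j^2$, so the sum is $(1-a_j^2)/(2z^2)$. Therefore $F$ is compatible with $D_q$.

Since $|F|=e^{-{\rm Im}\,w}$, every branch of $F$ pulls the round metric back to
\[ ds^2=\frac{4|F|^2\,|dw|^2}{(1+|F|^2)^2}=\frac{|q|}{\cosh^2h}. \]
This metric is smooth and has curvature one on $X\setminus{\rm supp}\,D_q$, because $F$ is locally univalent there. Near $Q_k$ it is $|z|^{m_k}|dz|^2/\cosh^2h$ with $h$ continuous. Near $P_j$ we have $e^{-h}=\rho\,|z|^{a_j}$ with $\rho$ smooth and positive, so
\[ ds^2=\frac{4a_j^2\rho^2}{(1+\rho^2|z|^{2a_j})^2}\,|z|^{2a_j-2}|dz|^2 . \]
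Hence $ds^2$ represents $D_q$. \hfill$\square$\\

\noindent{\bf Proof of Corollary \ref{cor:points}.} Apply Theorem \ref{thm:metric} to the differential of Theorem \ref{thm:Strebel}. \hfill$\square$

\section{Proof of Theorem \ref{thm:simple}}\label{sec:simple}
Admissibility is invariant under scaling. By Lemma \ref{lem:glue}, it is therefore enough to realize each admissible vector as the perimeters of a trivalent metric ribbon graph of genus $g$. We add the faces one at a time.

\begin{lem}\label{lem:chord}
Let $x,y,t>0$, and suppose that a trivalent metric ribbon graph $\Gamma$ has a face of perimeter $x+y$. Then there is a trivalent metric ribbon graph on the same surface in which this face is replaced by two faces of perimeters $x+t$ and $y+t$, and all other perimeters are unchanged.
\end{lem}

\begin{proof}
Let $\beta:\mathbb R/(x+y)\mathbb Z\to\Gamma$ run around the face at unit speed. For all but finitely many $s$, neither $\beta(s)$ nor $\beta(s+x)$ is a vertex. Choose such an $s$. If the two points coincide, then $s$ and $s+x$ lie on the two sides of one edge. Since $\beta$ runs along these sides in opposite directions, a small increase of $s$ makes the points distinct.

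Now join the boundary points $s$ and $s+x$ by a simple arc through the face, and give this new edge the length $t$ (Figure \ref{fig:chord}). Each of its ends subdivides an old edge and becomes a trivalent vertex. Subdivision changes no perimeter, and the arc cuts the face into two discs of perimeters $x+t$ and $y+t$.
\end{proof}

\begin{figure}[H]
\centering
\begin{tikzpicture}
\draw (0,0) circle (1.2);
\draw[thick] (110:1.2)--(250:1.2);
\fill (110:1.2) circle (1.8pt) node[above] {\small $s$};
\fill (250:1.2) circle (1.8pt) node[below] {\small $s+x$};
\node at (-1.45,0) {$x$};
\node at (1.45,0) {$y$};
\node at (-0.2,0) {$t$};
\end{tikzpicture}
\caption{A chord of length $t$ in a face of perimeter $x+y$.}
\label{fig:chord}
\end{figure}

\noindent{\bf Proof of Theorem \ref{thm:simple}.}
Fix $g$, let $(b_1,\dots,b_n)$ be admissible in genus $g$, and use induction on $n$. The smallest value of $n$ is $3$ for $g=0$ and $1$ for $g\ge1$, and Example \ref{ex:base} covers it. For larger $n$, choose $0<t<\min(b_1,b_2)$ so that
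\[ (b_1+b_2-2t,\ b_3,\ \dots,\ b_n) \]
is admissible. This is automatic unless $(g,n)=(0,4)$. In that case the first entry must differ from $b_3+b_4$ and $|b_3-b_4|$, which excludes at most two values of $t$. By induction, a trivalent graph of genus $g$ has these $n-1$ perimeters. Lemma \ref{lem:chord}, with $x=b_1-t$ and $y=b_2-t$, turns it into one with perimeters $b_1,\dots,b_n$. \hfill$\square$\\

\noindent{\bf Proof of Corollary \ref{cor:angles}.} The differential given by Theorem \ref{thm:simple} has $4g-4+2n$ simple zeroes. In the metric of Theorem \ref{thm:metric}, each of them has cone angle $3\pi$, and the pole $P_j$ has cone angle $2\pi a_j$. \hfill$\square$

\end{document}
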